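\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\begin{document}

\title{Optimal broadband antiblockade of two Rydberg atoms with dipole-dipole interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rydberg antiblockade normally requires a resonance condition that holds at a single interatomic distance. We determine the least pulse energy, i.e. the time-integrated squared Rabi frequency, with which two atoms coupled by a resonant dipole-dipole interaction can both be excited over a whole range of distances. For a window of couplings of width $W$ and an error $\varepsilon$, it is $(16W/\pi)\ln[2/(1+\sqrt\varepsilon)]$. The lower bound follows from a sum rule valid for arbitrary laser waveforms. It is approached by exactly solvable pulses on separately addressed atoms, and by a global bichromatic chirp. The energy remains finite as $\varepsilon\to0$, whereas adiabatic passage into a single pair eigenstate, and every scheme based on a van der Waals shift, costs at least of order $W\ln(1/\varepsilon)$. We apply the pulses to geometric gates, and find the least error of a controlled-Z gate of duration $T$ that works for all couplings above $v_1$. It is ${\rm sech}^2(v_1T/2)$.
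\end{abstract}
\maketitle

\section{Introduction}
The interaction between two nearby Rydberg atoms shifts their doubly excited state out of resonance with the driving laser. This Rydberg blockade is the basis of most neutral-atom gates~\cite{Jaksch,Saffman}. A detuned laser can compensate the shift and excite both atoms, which is known as Rydberg antiblockade (RAB)~\cite{Ates,Amthor}. RAB has been studied mostly with van der Waals (vdW) interactions, for instance to prepare steady entanglement~\cite{Carr}. Su and Li showed that it can also be driven by resonant dipole-dipole (DD) interactions~\cite{SuLi}. In their scheme, two tones with Rabi frequency $\Omega$ and detunings $\pm\Delta$ transfer the atoms to a doubly excited state in a time $\pi\Delta/\Omega^2$, provided that the DD coupling is close to $2\Delta$.

This resonance condition is the main obstacle to using RAB, because the coupling depends steeply on the interatomic distance. Numerically optimized pulses reduce the sensitivity~\cite{LiQian}. Chirped pulses remove the condition by adiabatic passage into an interacting pair state~\cite{Kuznetsova}, an approach recently developed into a robust RAB protocol~\cite{Wang}. Limits on the decay error at a known distance have also been derived~\cite{Doultsinos,Norrell}. To our knowledge, however, it is not known how wide a range of distances can be covered with given laser resources, or whether adiabatic passage is the best way to cover it.

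In this work we answer both questions for the three types of DD interactions considered in Ref.~\cite{SuLi}. We derive a sum rule that bounds the double excitation, integrated over the DD coupling, by the pulse energy. We then construct pulses that saturate it. They are not adiabatic, and they populate the two dressed pair states equally. Their energy stays bounded as the error goes to zero, while that of adiabatic passage into one pair state diverges logarithmically. In the weak-driving limit, the power and duration used in Ref.~\cite{SuLi} suffice to cover a factor of about 2.6 in distance.

Our tools come from other fields. The trace formula and the inverse problem for a driven two-level system belong to Zakharov-Shabat scattering theory~\cite{ZS,FT}, and they give minimum-energy pulses in magnetic resonance~\cite{Rourke,Epstein}. Chirped $90^\circ$ pulses are also standard there~\cite{Bohlen}. Time-limited solutions of the inverse problem are known from fiber optics~\cite{Wahls,Vaibhav}, and the mapping of a resonant three-level chain to a Bloch equation is well established~\cite{Vitanov}. What is new here is the sharp bound for the interacting pair under arbitrary complex drives, its saturation, and the consequences for RAB and gates.

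The paper is arranged as follows. In Sec.~\ref{s2} we derive the sum rule and the optimal pulses. In Sec.~\ref{s3} we compare them with other RAB schemes. Section~\ref{s4} applies them to two-qubit gates, and Sec.~\ref{s5} concludes. All numerical values for our pulses are evaluated from closed formulas.

\section{Broadband antiblockade with different types of DD interactions}\label{s2}

\subsection{Level schemes and model}
Each atom has ground states $|0\rangle$ and $|1\rangle$, of which $|0\rangle$ is not driven. A laser couples $|1\rangle$ of atom $j$ to a Rydberg state $|r_j\rangle$. The DD interaction couples $|D\rangle\equiv|r_1r_2\rangle$ resonantly to a second pair state $|F\rangle$, on which the lasers do not act. In the rotating-wave approximation the Hamiltonian is $\hat H=\hat H_\Omega+\hat H_d$ ($\hbar\equiv1$), with
\begin{eqnarray}\label{model}
\hat H_\Omega&=&\sum_{j=1,2}\frac{\Omega_j(t)}{2}|r_j\rangle_j\langle1|+{\rm H.c.},\nonumber\\
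\hat H_d&=&v\,(|D\rangle\langle F|+{\rm H.c.}).
\end{eqnarray}
The Rabi frequencies $\Omega_j(t)$ are arbitrary complex, square-integrable functions on a finite time interval, so any detuning or modulation is included.

With $V_d=C_3/r^3$ at distance $r$, the model covers the three schemes of Ref.~\cite{SuLi}:
\begin{itemize}
\item[(i)] F\"orster resonance~\cite{Ravets}, with $|D\rangle=|dd\rangle$, $|F\rangle=(|pf\rangle+|fp\rangle)/\sqrt2$ and $v=\sqrt2V_d$.
\item[(ii)] Spin exchange~\cite{Barredo}, with $|D\rangle=|pd\rangle$, $|F\rangle=|dp\rangle$ and $v=V_d$.
\item[(iii)] Collective exchange~\cite{Gorniaczyk}, with $|D\rangle=|ss'\rangle$, $|F\rangle=|pp'\rangle$ and $v=V_d$.
\end{itemize}
The initial state $|11\rangle$ evolves in the span of $|11\rangle$, $|r_11\rangle$, $|1r_2\rangle$, $|D\rangle$ and $|F\rangle$. In terms of the dressed states $|\pm\rangle\equiv(|D\rangle\pm|F\rangle)/\sqrt2$ we have $\hat H_d=v\hat\Lambda$, where $\hat\Lambda=|+\rangle\langle+|-|-\rangle\langle-|$.

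Let $\hat U(v)$ be the propagator of the whole pulse, and let $\hat\Pi$ project onto the span of $|\pm\rangle$. The double-excitation probability and the pulse energy are
\begin{eqnarray}
P(v)&=&\|\hat\Pi\hat U(v)|11\rangle\|^2,\\
E&=&\int\left(|\Omega_1|^2+|\Omega_2|^2\right)dt.
\end{eqnarray}
At a fixed mean laser power, $E$ is proportional to the duration. We say that a pulse achieves RAB with error $\varepsilon$ on the window $[v_1,v_2]$, where $0<v_1<v_2$, if $P(v)\ge1-\varepsilon$ throughout the window. We write $W=v_2-v_1$.

The main result of this section is that, for $0<\varepsilon<1$, the infimum of $E$ over all such pulses is
\begin{equation}\label{main}
E_{\min}=\frac{16W}{\pi}\ln\frac{2}{1+\sqrt\varepsilon}<\frac{16\ln2}{\pi}\,W .
\end{equation}
The infimum is the same if both atoms must see the same field, $\Omega_1=\Omega_2$.

\subsection{Sum rule}\label{s2b}
We first bound the return amplitudes $U_{\pm\pm}=\langle\pm|\hat U|\pm\rangle$. The state $|+\rangle$ has the largest eigenvalue of $\hat\Lambda$, and $\|\hat H_\Omega|+\rangle\|^2=(|\Omega_1|^2+|\Omega_2|^2)/8$. Analyticity in $v$ then gives (see Appendix~\ref{aA})
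\begin{equation}\label{trace}
\int_{-\infty}^{\infty}\ln\frac{1}{|U_{++}(v)|}\,dv\le\frac{\pi E}{8}.
\end{equation}
The transformation $|F\rangle\to-|F\rangle$ leaves $\hat H_\Omega$ unchanged, reverses the sign of $v$, and exchanges $|\pm\rangle$. Hence $U_{--}(v)=U_{++}(-v)$, and Eq.~(\ref{trace}) becomes
\begin{equation}\label{trace2}
\int_0^{\infty}\ln\frac{1}{|U_{++}U_{--}|}\,dv\le\frac{\pi E}{8}.
\end{equation}

Next we relate these amplitudes to $P$. Consider the $2\times2$ block $\hat M=\hat\Pi\hat U\hat\Pi$ and the vector $|u\rangle=\hat\Pi\hat U|11\rangle$, whose squared norm is $P$. Unitarity gives
\begin{equation}
\hat M\hat M^\dagger+|u\rangle\langle u|\le\hat\Pi .
\end{equation}
The larger singular value of $\hat M$ is therefore at most $1$, and the smaller one is at most $\sqrt{1-P}$. The sum $|U_{++}|+|U_{--}|$ cannot exceed the sum of the singular values, so
\begin{equation}\label{sv}
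|U_{++}U_{--}|\le\left(\frac{1+\sqrt{1-P}}{2}\right)^2 .
\end{equation}
Inserting this into Eq.~(\ref{trace2}), we obtain the sum rule
\begin{equation}\label{sum}
\int_0^\infty\ln\frac{2}{1+\sqrt{1-P(v)}}\,dv\le\frac{\pi E}{16}.
\end{equation}
It holds for every pulse, with no assumption on $\Omega_j/v$. The integrand is nonnegative and increases with $P$. Keeping only the window gives $E\ge E_{\min}$.

Note that the integrand is finite at $P=1$. Complete double excitation requires only one superposition of $|+\rangle$ and $|-\rangle$ to be emptied by the pulse, so neither return amplitude has to vanish.

\subsection{Optimal RAB with separate addressing}\label{s2c}
\subsubsection{Population dynamics}
We first apply a resonant $\pi$ pulse of duration $T_1$ to atom 1. It prepares $|r_11\rangle$ for every $v$ and costs the energy $\pi^2/T_1$. We then drive atom 2 alone with a real $\Omega_2(t)$ for a time $T$. Up to a global phase, the state is $z|r_11\rangle+iy|D\rangle-x|F\rangle$ with real coefficients, which obey
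\begin{equation}\label{bloch}
\dot x=-vy,\quad \dot y=vx-\frac{\Omega_2}{2}z,\quad \dot z=\frac{\Omega_2}{2}y .
\end{equation}
This is exactly the Bloch equation of a spin that starts in $|\!\uparrow\rangle$ and has the Hamiltonian
\begin{equation}\label{spin}
\hat h=\frac v2\hat\sigma_z+\frac{\Omega_2(t)}{4}\hat\sigma_x .
\end{equation}
If $b(v)$ is the spin-flip amplitude, then
\begin{equation}
z=1-2|b|^2,\qquad P=1-z^2 .
\end{equation}
The DD coupling plays the role of the spin detuning. Complete RAB corresponds to a $90^\circ$ rotation of the spin, and no inversion is needed.

\subsubsection{Pulse construction}
Let $B(v)$ be any real, even Schwartz function with $\max|B|<1$ whose Fourier transform is supported in $[-T/2,T/2]$. Then there is a smooth real pulse $\Omega_2$ of duration $T$ with $|b|=|B|$ and (see Appendix~\ref{aB})
\begin{equation}\label{synth}
\int\Omega_2^2\,dt=\frac{16}{\pi}\int_0^\infty\ln\frac{1}{1-B^2}\,dv .
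\end{equation}
If $B^2\le1/2$, then $1-B^2=(1+\sqrt{1-P})/2$. Every such pulse therefore saturates Eq.~(\ref{sum}), apart from the energy $\pi^2/T_1$, which can be made arbitrarily small.

To cover a window, we choose a margin $0<m<v_1$ and set
\begin{equation}\label{B}
B=B_0\,(\chi*\kappa),\qquad 0<B_0^2\le\tfrac12 .
\end{equation}
Here $\chi$ is the indicator function of $v_1-m\le|v|\le v_2+m$, and $\kappa$ is the nonnegative, normalized smoothing kernel given in Appendix~\ref{aB}. There we show that, for all $v$ in the window,
\begin{eqnarray}
\sqrt{1-P(v)}&\le&1-2B_0^2+10\,e^{-mT/4},\label{err}\\
E&\le&\frac{16(W+2m)}{\pi}\ln\frac{1}{1-B_0^2}+\frac{\pi^2}{T_1}.\label{en}
\end{eqnarray}
We take $1-2B_0^2$ slightly below $\sqrt\varepsilon$, then $m$ small, and then $T$ and $T_1$ large. The energy approaches $E_{\min}$, which proves Eq.~(\ref{main}).

The choice $B_0^2=1/2$ is of particular interest. The error is then at most $100\,e^{-mT/2}$, while the bound on the energy does not depend on $T$.

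\subsection{Optimal RAB with a global field}\label{s2d}
\subsubsection{Pulse sequence}
We now return to the setting of Ref.~\cite{SuLi}, with a common real field $\Omega_1=\Omega_2=f(t)$ that is weak compared with $v$. With $|\Psi\rangle\equiv(|r_11\rangle+|1r_2\rangle)/\sqrt2$, the Hamiltonian in the symmetric subspace is
\begin{equation}\label{glob}
\hat H=\frac{f(t)}{\sqrt2}\left(|11\rangle\langle\Psi|+|D\rangle\langle\Psi|+{\rm H.c.}\right)+v\hat\Lambda .
\end{equation}
A resonant pulse $f=\Omega$ of duration $\pi/(\sqrt2\Omega)$ first takes $|11\rangle$ to $|\Psi\rangle$. It is followed by the bichromatic chirp
\begin{equation}\label{chirp}
f=2\Omega\cos\phi(t),\qquad \dot\phi\equiv\nu=v_1-m+\beta t,
\end{equation}
which lasts for $T=(W+2m)/\beta$. Its two tones, at detunings $\pm\nu$, cross the two dressed states at the same time.

\subsubsection{Effective Hamiltonian}
Near the crossing $\nu=v$, in the frame rotating with $\phi\hat\Lambda$, the resonant terms are
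\begin{equation}\label{eff}
\hat H_e=(v-\nu)\hat J_z+\frac{\Omega}{\sqrt2}\hat J_x ,
\end{equation}
where $\hat J$ is a spin 1 in the basis $\{|+\rangle,|\Psi\rangle,|-\rangle\}$. The corresponding spin 1/2 has the Landau-Zener survival probability~\cite{Zener,Majorana}
\begin{equation}
p_{\rm LZ}=e^{-\pi\Omega^2/(4\beta)} .
\end{equation}
For the full Hamiltonian~(\ref{glob}), Appendix~\ref{aC} shows that the chirp gives
\begin{equation}\label{lim}
\langle\Psi|\hat U|\Psi\rangle\to2p_{\rm LZ}-1,\qquad\langle11|\hat U|\Psi\rangle\to0
\end{equation}
as $\Omega\to0$ at fixed $p_{\rm LZ}$ and $m$, uniformly on the window.

Thus $1-P\to(2p_{\rm LZ}-1)^2$, and the energy of the sequence is
\begin{equation}
E=4\Omega^2T+O(\Omega)\to\frac{16(W+2m)}{\pi}\ln\frac1{p_{\rm LZ}} .
\end{equation}
Taking $2p_{\rm LZ}-1$ slightly below $\sqrt\varepsilon$ and $m$ small, we again approach $E_{\min}$. Complete RAB occurs at $p_{\rm LZ}=1/2$, i.e. at the sweep rate $\beta=\pi\Omega^2/(4\ln2)$.

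The result can also be read as a speed limit. If the mean-square Rabi frequency on each atom is at most $2\Omega^2$, as for two tones of amplitude $\Omega$, every pulse needs a time
\begin{equation}\label{speed}
T\ge\frac{4W}{\pi\Omega^2}\ln\frac{2}{1+\sqrt\varepsilon}.
\end{equation}
The chirp attains this limit asymptotically. If the peak Rabi frequency is limited instead, the chirp is asymptotically within a factor of two of the optimum.

\section{Comparison with other RAB schemes}\label{s3}

\subsection{Adiabatic passage and the vdW interaction}
Suppose that a pulse transfers $|11\rangle$ to one dressed state, say $|+\rangle$, with probability at least $1-\varepsilon$ on the window. This is what adiabatic passage with a single chirped tone does. The normalization of a row of $\hat U$ gives $|U_{++}|^2\le\varepsilon$, and Eq.~(\ref{trace}) yields
\begin{equation}\label{one}
E\ge\frac{4W}{\pi}\ln\frac1\varepsilon .
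\end{equation}

For a vdW shift, $\hat H_d=V|D\rangle\langle D|$, there is only one doubly excited state. Appendix~\ref{aA} then applies with $\|\hat H_\Omega|D\rangle\|^2=(|\Omega_1|^2+|\Omega_2|^2)/4$. Since $|\langle D|\hat U|D\rangle|^2\le1-P$, a window of width $W$ in $V$ requires
\begin{equation}\label{vdw}
E\ge\frac{2W}{\pi}\ln\frac1\varepsilon .
\end{equation}
This bound holds for every waveform, and hence for vdW-based adiabatic schemes such as that of Ref.~\cite{Wang}.

Table~\ref{tab} compares the three costs. The optimal DD pulses need less energy than any transfer into one dressed state when $\varepsilon\le1/16$, and less than any vdW scheme when $\varepsilon\le1/256$. In both cases the ratio grows without bound as $\varepsilon\to0$. The table assumes equal $W$. For the same central interaction strength and the same small relative spread in distance, the vdW window is twice as wide as the DD one.

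\begin{table}
\caption{Pulse energy per unit window width, $E/W$. The second column is the exact infimum. The last two columns are lower bounds.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\varepsilon$ & DD, Eq.~(\ref{main}) & One state, Eq.~(\ref{one}) & vdW, Eq.~(\ref{vdw})\\
\hline
$10^{-2}$ & 3.04 & 5.86 & 2.93\\
$10^{-3}$ & 3.37 & 8.80 & 4.40\\
$10^{-4}$ & 3.48 & 11.73 & 5.86\\
$10^{-6}$ & 3.53 & 17.59 & 8.80\\
$\to0$ & 3.53 & $\infty$ & $\infty$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Tolerance to the interatomic distance}
The effective Hamiltonian of Ref.~\cite{SuLi} couples $|11\rangle$ to $|F\rangle$ with strength $G=\Omega^2/(2\Delta)$ at the resonant coupling $v_0\simeq2\Delta$. A deviation $v-v_0=\xi G$ adds the term $\xi G\hat\Lambda$. At the transfer time $\pi/(2G)$ this model gives
\begin{equation}
1-P=\left[\frac{\xi^2+\cos(\frac\pi2\sqrt{1+\xi^2})}{1+\xi^2}\right]^2 .
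\end{equation}
For $\varepsilon=10^{-3}$ the window is $W\simeq0.4\,\Omega^2/\Delta$. The F\"orster parameters of Ref.~\cite{SuLi} are $r=3~\mu$m, $v_0=2\pi\times133$~MHz and $\Omega=2\pi\times5$~MHz. The window then corresponds to about 1~nm in distance.

That pulse has the energy $E=2\pi v_0$. According to Eq.~(\ref{main}), this energy is enough for $W=1.78\,v_0$ at arbitrarily small error, for example for $0.11\,v_0\le v\le1.89\,v_0$. This is a factor of 2.6 in distance. For $\Omega/v_0\to0$, the chirp~(\ref{chirp}) reaches this width with the same power and duration as the fixed-frequency pulse. The window is thus enlarged by a factor of order $(v_0/\Omega)^2$.

Equations~(\ref{err}) and (\ref{en}) give a guarantee that involves no limit. The range $2.7~\mu{\rm m}\le r\le3.3~\mu$m corresponds to $W\simeq2\pi\times83$~MHz. With $B_0^2=1/2$, $m=2\pi\times20$~MHz, $T=220$~ns and $T_1=50$~ns, the coherent error is below $10^{-4}$ over the entire 600~nm range. The energy is at most 56\% of that in Ref.~\cite{SuLi}, and the duration is $0.27~\mu$s instead of $1.33~\mu$s. This example needs separate addressing and a higher power, with a root-mean-square $\Omega_2$ of up to $2\pi\times18$~MHz.

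\subsection{Decay and other limitations}
Let $\Gamma$ be the largest total decay rate among the five pair states. The Lindblad dissipator, acting on the coherently evolved state, has trace norm at most $2\Gamma$. By Duhamel's formula, decay therefore changes $P$ by at most $\Gamma$ times the duration. With the rates of Ref.~\cite{SuLi}, $\Gamma=9.6~{\rm ms}^{-1}$, and the change in the example above is at most $2.6\times10^{-3}$. Useful values of $\varepsilon$ are thus near $10^{-3}$. There the gain over Eq.~(\ref{one}) is a factor of 2.6 in energy, or in time at fixed power.

Unlike adiabatic passage, our pulses require a calibrated intensity. At $p_{\rm LZ}=1/2$, a small relative intensity error $\delta I/I$ gives $1-P\simeq(\ln2)^2(\delta I/I)^2$. The final state is a superposition of $|D\rangle$ and $|F\rangle$ that depends on $v$. If a definite dressed state is wanted, the cost~(\ref{one}) cannot be avoided. Finally, the model assumes an exact pair resonance, a distance that is fixed during the pulse, and control by the excitation lasers only. The bounds do not cover additional microwave or Stark pulses acting on the Rydberg levels.

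\section{Applications to two-qubit gates}\label{s4}

\subsection{Distance-selective gate}
Consider the global sequence of Sec.~\ref{s2d} with $p_{\rm LZ}\ll1$, followed by the first pulse with its sign reversed. A single atom is rotated by the total area of $f$, which is $O(\Omega)$. By Eq.~(\ref{lim}), the gate in the basis $\{|00\rangle,|01\rangle,|10\rangle,|11\rangle\}$ tends to
\begin{equation}
{\rm diag}(1,1,1,2p_{\rm LZ}-1)
\end{equation}
on the whole window. This is a controlled-Z gate with process infidelity $1-(1-p_{\rm LZ}/2)^2\le p_{\rm LZ}$. For any fixed $v>0$ outside the swept interval, the gate tends to the identity (see Appendix~\ref{aC}). It therefore selects pairs by their distance, and leaves both closer and more distant pairs unchanged.

The gate of Ref.~\cite{SuLi} takes the time $\pi v_0/\Omega^2$. With the same time and power, and $p_{\rm LZ}=10^{-3}$, the present gate asymptotically covers $W=0.36\,v_0$, or about $\pm6\%$ in distance.

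\subsection{Optimal geometric gate for all short distances}
We next ask for a controlled-Z gate that works for every $v\ge v_1$, now with the duration $T$ as the only resource. We consider all pulses that return a single atom exactly, $|10\rangle\to u_1|10\rangle$ and $|01\rangle\to u_2|01\rangle$ with $|u_j|=1$, and define the error
\begin{equation}\label{eta}
\eta=\frac14\sup_{v\ge v_1}\left\|\hat U(v)|11\rangle+u_1u_2|11\rangle\right\|^2 .
\end{equation}
Thus $2\sqrt\eta$ is the worst operator-norm distance from the controlled-Z gate with the same single-qubit phases. The infimum over all these pulses is (see Appendix~\ref{aD})
\begin{equation}\label{gate}
\eta_{\min}={\rm sech}^2(v_1T/2)\le4e^{-v_1T}.
\end{equation}

It is approached by the $\pi$-$2\pi$-$\pi$ sequence of the dark-state gate~\cite{Petrosyan}, with separate addressing and no limit on the peak Rabi frequency. The middle pulse is built as in Sec.~\ref{s2c} from a Dolph-Chebyshev profile~\cite{Dolph}. Such profiles have been used before for composite single-qubit gates~\cite{Low}. For the state in Eq.~(\ref{bloch}) the expectation value of $\hat H$ vanishes at all times, so the gate phase is geometric. The process infidelity of this sequence is at most $\eta$.

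For comparison, the Gaussian $2\pi$ pulse of Ref.~\cite{Petrosyan} lasts about $60/v$ and leaves a nonadiabatic error of about $2\times10^{-6}$. Equation~(\ref{gate}) reaches this level at $T=14.5/v_1$, simultaneously for all $v\ge v_1$. Nonadiabatic versions of the dark-state gate have recently been optimized numerically at bounded Rabi frequency~\cite{Mostaan}. Equation~(\ref{gate}) is the limit on the uniform accuracy of such laser-driven gates at any Rabi frequency.

\section{Conclusion}\label{s5}
We have found the least pulse energy for which DD-driven RAB works over a prescribed range of interatomic distances. The bound holds for arbitrary waveforms and for the F\"orster, spin-exchange and collective-exchange schemes. It is approached both with separate addressing and with a global chirp, which removes the resonance condition of Ref.~\cite{SuLi}. Because the DD interaction provides two dressed states of opposite energy, the optimal cost stays finite as the error vanishes. This is impossible for a vdW shift, or for adiabatic passage into one pair state. The same pulses give a distance-selective gate and the optimal error of a gate that works at all short distances. The optimum in the presence of a F\"orster defect or atomic motion remains open.

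\appendix

\section{Derivation of Eq.~(\ref{trace})}\label{aA}
We treat a general finite-dimensional Hamiltonian $v\hat\Lambda+\hat Q(t)$ on $[0,T]$. Let $|e\rangle$ be an eigenvector of $\hat\Lambda$ with eigenvalue $\lambda$, and let all other eigenvalues be at most $\lambda-1$. We assume $\langle e|\hat Q|e\rangle=0$ and set
\begin{equation}
q(t)=\|\hat Q(t)|e\rangle\|,\qquad N=\int q^2dt .
\end{equation}
For complex $v$, the vector $|\psi\rangle=e^{i\lambda vt}\hat U(t)|e\rangle$ obeys
\begin{equation}
\partial_t|\psi\rangle=\left[iv(\lambda-\hat\Lambda)-i\hat Q\right]|\psi\rangle .
\end{equation}
Its norm does not increase when ${\rm Im}\,v\ge0$. Hence $A_t(v)=\langle e|\psi(t)\rangle$ is analytic in $v$ and bounded by $1$ in the upper half-plane.

Take $v=iy$ with $y>0$. The part of $|\psi\rangle$ orthogonal to $|e\rangle$ is damped at a rate of at least $y$, and it is fed by the source $-iA_t\hat Q|e\rangle$. Its norm is therefore at most $\int_0^te^{-y(t-s)}q(s)ds$. Since $|\partial_tA_t|$ is at most $q(t)$ times this norm, Young's inequality gives
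\begin{equation}\label{young}
|1-A_t(iy)|\le\iint_{s<t'}q(t')q(s)e^{-y(t'-s)}ds\,dt'\le\frac Ny .
\end{equation}

Write $A=A_T$. A bounded analytic function satisfies the Poisson inequality~\cite{Garnett}
\begin{equation}\label{poisson}
\ln|A(iy)|\le\frac1\pi\int_{-\infty}^\infty\frac{y\ln|A(v)|}{v^2+y^2}\,dv ,
\end{equation}
with equality if $1/A$ is also bounded. For $y>N$, Eqs.~(\ref{young}) and (\ref{poisson}) give
\begin{equation}
\int_{-\infty}^\infty\frac{y^2}{v^2+y^2}\ln\frac1{|A|}\,dv\le-\pi y\ln\left(1-\frac Ny\right).
\end{equation}
Letting $y\to\infty$, we obtain by monotone convergence
\begin{equation}\label{gen}
\int_{-\infty}^\infty\ln\frac1{|A(v)|}\,dv\le\pi N .
\end{equation}
With $|e\rangle=|+\rangle$ and $N=E/8$, this is Eq.~(\ref{trace}). With $|e\rangle=|D\rangle$ and $N=E/4$, it gives Eq.~(\ref{vdw}).

For a two-level system with $\hat\Lambda=\hat\sigma_z/2$ and $\hat Q=g(t)\hat\sigma_x$, the equations integrate to
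\begin{equation}
1-A(iy)=\iint_{s<t}g(t)g(s)e^{-y(t-s)}A_s(iy)\,ds\,dt .
\end{equation}
By Eq.~(\ref{young}), $A_s(iy)\to1$ uniformly in $s$. The kernel $ye^{-yt}$ is an approximate identity, so $y[1-A(iy)]\to N$. Equation~(\ref{gen}) is therefore an equality whenever $1/A$ is bounded in the upper half-plane. The two-level argument also applies on an infinite time interval if $g$ is integrable and square integrable.

\section{Derivation of Eqs.~(\ref{synth}), (\ref{err}) and (\ref{en})}\label{aB}
For the Hamiltonian $v\hat\sigma_z/2+(g|\!\downarrow\rangle\langle\uparrow\!|+{\rm H.c.})$, write the interaction-picture propagator as
\begin{equation}
S=\begin{pmatrix}a&-b^*\\ b&a^*\end{pmatrix}.
\end{equation}
Here $a$ is the function $A$ of Appendix~\ref{aA}. We use the inverse scattering theorem without bound states (Ref.~\cite{FT}, Part I, Chap.~II). It states that for every Schwartz function $b$ with $\max|b|<1$, there is exactly one complex Schwartz function $g$ that produces this $b$ and whose $a$ has no zeros for ${\rm Im}\,v\ge0$. As $a\to1$ at infinity, $1/a$ is then bounded in that half-plane.

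We choose $b=-iB(v)e^{-ivT/2}$. Replacing $g$ by $g^*$ replaces $b(v)$ by $-b(-v)^*$ and keeps $a$ free of zeros. Our $b$ is invariant under this change, so $g$ is real by uniqueness. We set $\Omega_2=4g$. The equality case of Eq.~(\ref{gen}), with $|a|^2=1-B^2$, gives Eq.~(\ref{synth}).

That $g$ vanishes outside $[0,T]$ is the known time-limiting property~\cite{Wahls,Vaibhav}, of which we include a short proof. We say that a function $\int k(t)e^{-ivt}dt$, with $k$ square integrable, has its times in the support of $k$. Our $b$ has its times in $[0,T]$. By the Dyson series, the $b$ coefficient of any pulse has its times in the smallest interval that contains the pulse. Multiplication by a bounded analytic function on the upper half-plane preserves an upper limit on the times.

Split the pulse at $t=T$, so that $S=S_>S_<$. Then
\begin{equation}
b_>=(a_>b-b_<)/a .
\end{equation}
The right-hand side has times $t\le T$ and the left-hand side has times $t\ge T$, so $b_>=0$. It follows that $|a_>|=1$ on the real axis and that $1/a_>=a_</a$ is bounded. The equality case of Eq.~(\ref{gen}) then shows that $g=0$ for $t>T$. Splitting at $t=0$ and using $b_<=(ba_<^*-b_>)/a^*$ in the lower half-plane shows in the same way that $g=0$ for $t<0$.

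We now specify $\kappa$. Take the Gaussian proportional to $e^{-2mt^2/T}$, normalized in $L^2$. Its weight at $|t|>T/4$ and the weight of its Fourier transform at $|v|>m$ both equal ${\rm erfc}(\sqrt{mT}/2)$, which is less than $\delta\equiv e^{-mT/4}$. Multiply it by a smooth, even cutoff with values in $[0,1]$, supported in $[-T/4,T/4]$, and equal to $1$ except on a set of weight at most $\delta$. Let $\kappa$ be the squared modulus of the Fourier transform of the result, normalized to $\int\kappa\,dv=1$.

Then $\kappa$ is an even Schwartz function with times in $[-T/2,T/2]$, and so is the function $B$ in Eq.~(\ref{B}). The triangle inequality in $L^2$ gives
\begin{equation}
\zeta\equiv\int_{|v|>m}\kappa\,dv\le\frac{4\delta}{1-\delta}.
\end{equation}
We have $0\le\chi*\kappa\le1$ everywhere and $\chi*\kappa\ge1-\zeta$ on the window. Hence $0\le z\le1-2B_0^2+2\zeta$ there. This proves Eq.~(\ref{err}) for $\delta\le1/5$, and for larger $\delta$ that inequality is trivial. Finally, convexity gives
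\begin{equation}
\ln\frac1{1-B^2}\le(\chi*\kappa)\ln\frac1{1-B_0^2}.
\end{equation}
Together with $\int_0^\infty\chi*\kappa\,dv=W+2m$, this proves Eq.~(\ref{en}).

\section{Derivation of Eq.~(\ref{lim})}\label{aC}
Let $\hat U$ and $\hat U_0$ be the propagators of $\hat H_0+\hat H_1$ and $\hat H_0$, and let $\hat Y$ be a primitive of $\hat H_1$. Integrating Duhamel's formula by parts gives~\cite{Burgarth}
\begin{equation}\label{avg}
\|\hat U-\hat U_0\|\le2\max\|\hat Y\|+\int\|\hat Y\|\left(2\|\hat H_0\|+\|\hat H_1\|\right)dt .
\end{equation}
We work in the interaction picture of $v\hat\Lambda$. The constants in the estimates below depend only on $v_1$, $v_2$, $m$ and $p_{\rm LZ}$, so that $\beta=O(\Omega^2)$ and $T=O(\Omega^{-2})$.

During the first pulse, the couplings to $|\pm\rangle$ oscillate at frequency $v$ and have a primitive of order $\Omega$. By Eq.~(\ref{avg}), the state $|\Psi\rangle$ is prepared with an error $O(\Omega)$, up to a phase.

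During the chirp, $\hat H=|c\rangle\langle\Psi|+{\rm H.c.}$, where
\begin{equation}
|c\rangle=\Omega\cos\phi\left(\sqrt2|11\rangle+e^{ivt}|+\rangle+e^{-ivt}|-\rangle\right).
\end{equation}
This is a sum of six terms $|c_j\rangle$, with instantaneous frequencies $\omega_j$ equal to $\pm\nu$, $v\pm\nu$ and $-v\pm\nu$. We set $\delta=\Omega^{1/3}$ and divide the sweep into the central interval $|\nu-v|\le\delta$ and two outer intervals.

\emph{Central interval.} Its duration is $O(\delta/\Omega^2)$. The four nonresonant terms have frequencies bounded away from zero, so their primitive is $O(\Omega)$. By Eq.~(\ref{avg}), dropping them causes an error $O(\delta)$. The remaining Hamiltonian is Eq.~(\ref{eff}), which does not involve $|11\rangle$. In units of $\beta^{-1/2}$ the interval has half-length $\delta/\sqrt\beta\to\infty$, independently of $v$. The Landau-Zener formula therefore applies in the limit. The amplitude to remain in the middle state of a spin 1 is the difference of the spin-1/2 survival and flip probabilities, and it tends to $2p_{\rm LZ}-1$.

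\emph{Outer intervals.} Here all $|\omega_j|\ge\delta$. Define
\begin{equation}
|d\rangle=\sum_j\frac{|c_j\rangle}{i\omega_j},\qquad \hat X=|d\rangle\langle\Psi|+{\rm H.c.}
\end{equation}
Then $\hat X=O(\Omega/\delta)$ and $\partial_t\hat X-\hat H=O(\Omega^3/\delta^2)$. The unitary transformation $e^{i\hat X}$ turns the Hamiltonian into $\hat K+O(\Omega^3/\delta^2)$, with
\begin{equation}
\hat K=\tfrac i2[\hat X,\hat H]=\tfrac i2\left(|d\rangle\langle c|-|c\rangle\langle d|\right)-{\rm Im}\langle d|c\rangle\,|\Psi\rangle\langle\Psi| .
\end{equation}
The remainder integrates to $O(\Omega/\delta^2)=O(\Omega^{1/3})$. In both $|c\rangle$ and $|d\rangle$, the coefficient of $|11\rangle$ is real and those of $|\pm\rangle$ are complex conjugates. Hence $\langle d|c\rangle$ is real and $\hat K|\Psi\rangle=0$. On each outer interval, $|\Psi\rangle$ is thus left unchanged up to $O(\Omega^{1/3})$.

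It remains to check that population in $|\pm\rangle$ does not reach $|11\rangle$ after the crossing. The elements of $\hat K$ that connect these states are $O(\Omega^2/\delta)$. Their frequencies are $\pm v$ and $\pm2\nu\pm v$, all of modulus at least $v$ because $\nu>v$. Integration by parts shows that their primitive is $O(\Omega^2/\delta^2)$. By Eq.~(\ref{avg}), dropping them causes an error $O(\Omega^2/\delta^3)=O(\Omega)$.

Combining the three intervals proves Eq.~(\ref{lim}). For a fixed $v>0$ outside the swept interval, the whole chirp is an outer interval, and $|\Psi\rangle$ is unchanged in the limit.

\section{Derivation of Eq.~(\ref{gate})}\label{aD}
Define
\begin{equation}
\eta(v)=\frac12\left[1+{\rm Re}\,\frac{\langle11|\hat U(v)|11\rangle}{u_1u_2}\right],
\end{equation}
so that Eq.~(\ref{eta}) reads $\eta=\sup_{v\ge v_1}\eta(v)$. Since $\|\hat U(v)\|\le e^{T|{\rm Im}\,v|}$, the function $\eta(v)$ extends to an entire function of exponential type at most $T$. It is nonnegative on the real axis, and it is even by the symmetry used in Sec.~\ref{s2b}. The atoms are independent at $v=0$, so $\eta(0)=1$. In particular $\eta>0$.

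The function
\begin{equation}
\gamma(s)=\frac2\eta\,\eta\Big(\sqrt{s^2+v_1^2}\Big)-1
\end{equation}
is therefore entire, of type at most $T$, and real with $|\gamma|\le1$ on the real axis. The Duffin-Schaeffer inequality~\cite{Duffin} states that any such function satisfies $|\gamma(iy)|\le\cosh(Ty)$. Setting $y=v_1$ gives $2/\eta-1\le\cosh(v_1T)$, which is the lower bound in Eq.~(\ref{gate}).

For the converse, we apply a short $\pi$ pulse to atom 1, a real pulse of area $2\pi$ (modulo $4\pi$) to atom 2, and the inverse $\pi$ pulse to atom 1. Then $u_1=1$, $u_2=-1$ and $\langle11|\hat U|11\rangle=z(v)$, so that $\eta(v)=|b(v)|^2$. For $T'<T$ and a small $\sigma>0$, choose
\begin{equation}
B(v)=(1-\sigma)\,\rho(v)\,\frac{\cos\left(\frac{T'}2\sqrt{v^2-v_1^2}\right)}{\cosh(v_1T'/2)} .
\end{equation}
Here $\rho$ is the Fourier transform of a smooth, even probability density of arbitrarily small support, so $|\rho|\le\rho(0)=1$. By the Paley-Wiener theorem, $B$ is admissible in Sec.~\ref{s2c} with a duration arbitrarily close to $T'$. It satisfies $B(0)=1-\sigma$, and $|B|\le{\rm sech}(v_1T'/2)$ for $v\ge v_1$.

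Since $|b(0)|=|\sin(\frac14\int\Omega_2dt)|$, the area of the resulting pulse differs from $2\pi$ (modulo $4\pi$) by $O(\sqrt\sigma)$. Adding a constant to $\Omega_2$ makes the area exact, and changes the propagator by $O(\sqrt\sigma)$ uniformly in $v$. Letting $\sigma\to0$ and $T'\to T$ completes the proof.

\end{document}
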